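\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\PP}{\mathring{\mathcal P}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bfseries Short Proofs of the Sharp Improved Sobolev and Moser--Trudinger--Onofri Inequalities under Moment Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
In this paper, we give short proofs of two sharp inequalities on the sphere recently obtained by Zhou and Zou \cite{ZZ}.

For the Sobolev inequality under moment constraints of orders $m=1,2,3$, we apply the unconstrained inequality to one explicit partition of unity and use H\"older's inequality. The proof needs no concentration--compactness, bubble decomposition or stability theorem, and it gives an explicit remainder. It extends to $1<p<n$, with outer power $\min\{p,2\}$, and to every order $m$ for which a tight spherical design exists.

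For the Moser--Trudinger--Onofri inequality in $H^{\frac n2}$ under moment constraints of any order, we deduce the sharp form from the logarithmic Hardy--Littlewood--Sobolev inequality.
}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $1<p<n$ and $p^*=\frac{np}{n-p}$, and let $S_{n,p}$ be the best constant in the Euclidean inequality $\norm{v}_{L^{p^*}(\R^n)}\le S_{n,p}\norm{\nabla v}_{L^p(\R^n)}$. We write $\mu$ for the surface measure of $\Sn\subset\R^{n+1}$ and put $\omega_n=\mu(\Sn)$. When $p=2$, the sharp Sobolev inequality on the sphere \cite{Aub1,Bec} is
\begin{equation}\label{sob}
 \norm{v}_{L^{2^*}(\mu)}^2\le S_{n,2}^2\Big(\norm{\nabla v}_{L^2(\mu)}^2+\frac{n(n-2)}4\norm{v}_{L^2(\mu)}^2\Big),
 \qquad S_{n,2}^2=\frac{4\,\omega_n^{-2/n}}{n(n-2)},
\end{equation}
for all $v\in H^1(\Sn)$.

Aubin \cite{Aub2} discovered that the gradient coefficient can be lowered for functions $u$ such that $|u|^{p^*}\de\mu$ has its barycenter at the origin. Hang and Wang \cite{HW} extended this to higher moments. Let $\PP_{m,n}$ be the space of polynomials on $\R^{n+1}$ of degree at most $m$ with mean zero on $\Sn$. We call a Borel probability measure $\sigma$ on $\Sn$ \emph{$m$-balanced} if it annihilates $\PP_{m,n}$. Equivalently, $\sigma$ and $\mu/\omega_n$ give the same integral to every polynomial of degree at most $m$. For $0\le\theta<1$, put
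\[
 \Theta(m,\theta,n)=\inf\Big\{\sum_i\nu_i^\theta:\ \nu_i>0,\ \sum_i\nu_i\delta_{\xi_i}\text{ is $m$-balanced}\Big\}.
\]
The result of \cite{HW} is that, for each $\varepsilon>0$, the constraint
\begin{equation}\label{or1}
 \int_{\Sn}f|u|^{p^*}\de\mu=0\quad\text{for all }f\in\PP_{m,n}
\end{equation}
implies the \textbf{almost sharp} inequality
\begin{equation}\label{almost}
 \norm{u}_{L^{p^*}(\mu)}^p\le\bigg(\frac{S_{n,p}^p}{\Theta(m,\frac{n-p}n,n)}+\varepsilon\bigg)\norm{\nabla u}_{L^p(\mu)}^p+B_\varepsilon\norm{u}_{L^p(\mu)}^p .
\end{equation}
Chang and Hang \cite{CH} and Hang \cite{Hang} obtained almost sharp Moser--Trudinger--Onofri inequalities of the same kind. There the constraint is
\begin{equation}\label{or2}
 \int_{\Sn}fe^{nu}\de\mu=0\quad\text{for all }f\in\PP_{m,n},
\end{equation}
and the leading coefficient is divided by $\Theta(m,0,n)$, again up to $\varepsilon$.

The constant $\Theta$ is tied to the Delsarte--Goethals--Seidel numbers \cite{DGS}
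\[
 N_{2k}=\binom{n+k}{n}+\binom{n+k-1}{n},\qquad N_{2k+1}=2\binom{n+k}{n}.
\]
In particular,
\[
 N_1=2,\qquad N_2=n+2,\qquad N_3=2n+2.
\]
A \emph{tight $m$-design} is a set of $N_m$ points whose uniform measure is $m$-balanced. If one exists, then $\Theta(m,\theta,n)\le N_m^{1-\theta}$ by definition, and in fact equality holds \cite{HW,Put}. For $m=1,2,3$, tight designs exist in every dimension: an antipodal pair, a regular simplex and a cross-polytope.

Whether \eqref{almost} survives at $\varepsilon=0$ was settled only recently, and only for small $m$. Zhou and Zou \cite[Theorem 1.1]{ZZ} proved that it does for $p=2$ and $m=1,2,3$. They decompose a hypothetical sequence of counterexamples into bubbles, using concentration--compactness, the Bianchi--Egnell theorem and a modulation argument. They then conclude from a spectral gap and interaction estimates. In \cite[Theorem 1.4]{ZZ}, they also removed $\varepsilon$ from the Moser--Trudinger--Onofri inequality in $H^{\frac n2}$ for every $m$, by means of a penalized Adams inequality and pseudodifferential estimates. The case $n=2$, $m=1$ of the latter was known, even with the best remainder \cite{GM}.

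For $m=1$, Frank, Jin, Wang and Xiong \cite{FJWX} independently found all $p$ for which $\varepsilon=0$ is allowed in \eqref{almost}. Their proof at $p=2$ uses concentration--compactness and quantitative stability. Wei, Yan and Ye \cite{WYY} found the best remainder for $m=1$, $p=2$ by classifying stable critical points. Li \cite{Li} treated trace inequalities for $m=1,2,3$ by concentration--compactness and local variance estimates.

The purpose of this paper is to show that both sharp inequalities of \cite{ZZ} follow directly from classical unconstrained inequalities.

\subsection{Statements of main results}

We begin with \cite[Theorem 1.1]{ZZ}, to which our proof adds an explicit remainder.

\begin{theorem}\label{thm1.1}
Let $n\ge3$, $p=2$ and $m\in\{1,2,3\}$. If $u\in H^1(\Sn)$ satisfies \eqref{or1}, then
\[
 \norm{u}_{L^{2^*}(\mu)}^2\le\frac{S_{n,2}^2}{\Theta(m,\frac{n-2}n,n)}\norm{\nabla u}_{L^2(\mu)}^2+B\norm{u}_{L^2(\mu)}^2,
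 \qquad B=\frac{5n+18}{n-2}\,(N_m\omega_n)^{-\frac2n}.
\]
\end{theorem}

We do not claim that this $B$ is optimal; for $m=1$ the best value is $\omega_n^{-2/n}$ \cite{WYY}. The same argument applies to other exponents and orders.

\begin{theorem}\label{thm1.2}
Let $m\ge1$, $1<p<n$ and $\tau=\min\{p,2\}$. There exists $B=B(m,n,p)$ such that
\[
 \norm{u}_{L^{p^*}(\mu)}^\tau\le\frac{S_{n,p}^\tau}{N_m^{\tau/n}}\norm{\nabla u}_{L^p(\mu)}^\tau+B\norm{u}_{L^p(\mu)}^\tau
\]
whenever $u\in W^{1,p}(\Sn)$ satisfies \eqref{or1}. In particular, if $p\le2$ and $\Sn$ carries a tight $m$-design, then \eqref{almost} holds with $\varepsilon=0$.
\end{theorem}

The case $m=1$ is contained in \cite[Theorem 1.1]{FJWX}. Besides $m=1,2,3$, the last assertion covers, for instance, $(m,n)=(5,2)$, $(7,7)$ and $(11,23)$. The corresponding designs are the icosahedron, the roots of $E_8$ and the minimal vectors of the Leech lattice. When there is no tight design, Theorem \ref{thm1.2} does not decide whether $\varepsilon$ can be removed.

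Our last statement is \cite[Theorem 1.4]{ZZ}.

\begin{theorem}\label{thm1.3}
Let $m\ge1$ and $n\ge2$. There exists $C=C(m,n)$ such that
\[
 \log\Big(\frac1{\omega_n}\int_{\Sn}e^{nu}\de\mu\Big)\le\frac{n}{2(n-1)!\,\omega_n\Theta(m,0,n)}\norm{(-\Delta)^{\frac n4}u}_{L^2(\mu)}^2+C
\]
whenever $u\in H^{\frac n2}(\Sn)$ has mean zero and satisfies \eqref{or2}.
\end{theorem}

\subsection{Outline of strategies}

For Theorem \ref{thm1.1}, normalize $u$ so that $\de\sigma=|u|^{2^*}\de\mu$ is a probability measure. Take cutoff functions $\eta_z\ge0$ with $\int\eta_z^2\de z=1$ and apply \eqref{sob} to each $\eta_zu$. By the IMS localization formula \cite[Section 3.1]{CFKS}, it remains to show that
\begin{equation}\label{goal}
 \int\norm{\eta_z}_{L^{2^*}(\sigma)}^2\de z\ge N_m^{2/n}.
\end{equation}
With $L^2(\sigma)$ in place of $L^{2^*}(\sigma)$, the left-hand side equals $1$. By interpolation, \eqref{goal} therefore follows from the \emph{upper} bound $1/N_m$ for the same expression with $L^1(\sigma)$. That expression is the double integral against $\sigma$ of the overlap $\int\eta_z(x)\eta_z(y)\de z$. We choose $\eta_z$ so that the overlap lies below a polynomial in $x\cdot y$ of degree $m$, and the constraint then evaluates the integral of this polynomial exactly. Theorem \ref{thm1.2} is proved in the same way.

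Several of these ingredients have been used before.
\begin{itemize}
\item Localization in this problem goes back to Aubin \cite{Aub2}. The reduction to \eqref{goal} appears in \cite[Section 5]{ZZ}, where the lower bound is proved up to an error and so yields almost sharp inequalities. A direct averaging argument without error is given in \cite[Section 3, Step 1]{FJWX} for $m=1$ and $p<\frac{2n}{n+1}$.
\item The polynomials come from \cite{DGS}. They are used in \cite{Put,ZZ,Li} to bound the mass at or near a point.
\item The interpolation is the familiar one that derives Nash's inequality from Sobolev's. Wei, Yan and Ye \cite[Lemma 2.5]{WYY} apply it, with respect to $\sigma$, to the positive and negative parts of a function. Applied to the coordinate functions, their lemma already gives a version of \eqref{goal} for $m=1$.
\end{itemize}
What we add is the comparison of the overlap with the polynomial, together with a partition of unity for which this comparison is immediate.

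For Theorem \ref{thm1.3}, we start as in \cite{ZZ} from the distribution of mass principle of Chen and Li \cite{CL}: the density $e^{nu}$ gives a definite share of its mass to each of $\Theta(m,0,n)$ separated sets. We then use the duality with the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Bec,CaL}; see Shafrir and Wolansky \cite{SW} for its use with several densities. On the dual side, one localizes the density rather than $u$. No derivative falls on a cutoff, and the separated pieces have bounded interaction.

\subsection{Structure of the paper}

Section \ref{sec2} contains the whole proof of Theorem \ref{thm1.1}, for which the only outside result needed is \eqref{sob}. Section \ref{sec3} makes the changes required for Theorem \ref{thm1.2}. Theorem \ref{thm1.3} is proved in Section \ref{sec4}, which can be read independently. From now on, $\de w=\de\mu/\omega_n$, the symbol $\norm{\cdot}_r$ denotes the norm of $L^r(\Sn,w)$, and $t_+=\max\{t,0\}$. Integrals in $z$ are taken over $\R^{n+1}$ with respect to Lebesgue measure.

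\section{Sharp improved Sobolev inequalities for moments of order at most three}\label{sec2}

In this section, $n\ge3$, $m\in\{1,2,3\}$, $q=\frac{2n}{n-2}$ and $\kappa=\frac{n(n-2)}4$. In terms of $w$, inequality \eqref{sob} becomes
\begin{equation}\label{sobw}
 \kappa\norm{v}_q^2\le\norm{\nabla v}_2^2+\kappa\norm{v}_2^2 .
\end{equation}
Since $\Theta(m,\frac{n-2}n,n)\le N_m^{2/n}$ and $1+\frac{n(n+5)}\kappa=\frac{5n+18}{n-2}$, Theorem \ref{thm1.1} is a consequence of the following statement.

\begin{theorem}\label{thm2.1}
If $u\in H^1(\Sn)$ satisfies \eqref{or1} with $p=2$, then
\[
 \kappa N_m^{2/n}\norm{u}_q^2\le\norm{\nabla u}_2^2+\big(\kappa+n(n+5)\big)\norm{u}_2^2 .
\]
\end{theorem}

We need two lemmas. The first is the only place where the constraint is used.

\begin{lemma}\label{lem2.2}
If $\sigma$ is $m$-balanced, then $\int_{\Sn}(x\cdot y)_+^3\de\sigma(x)\le1/N_m$ for every $y\in\Sn$.
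\end{lemma}

\begin{proof}
Consider the polynomials
\[
 H_1(s)=\frac{1+s}2,\qquad H_2(s)=\Big(\frac{1+(n+1)s}{n+2}\Big)^2,\qquad H_3(s)=s^2\,\frac{1+s}2 .
\]
They are nonnegative on $[-1,1]$, and $H_m(s)\ge s^m\ge s^3$ on $[0,1]$. For $s=x\cdot y$, the means of $s$, $s^2$, $s^3$ with respect to $\de w(x)$ are $0$, $\frac1{n+1}$, $0$. As $H_m$ has degree $m$,
\[
 \int_{\Sn}(x\cdot y)_+^3\de\sigma(x)\le\int_{\Sn}H_m(x\cdot y)\de\sigma(x)=\int_{\Sn}H_m(x\cdot y)\de w(x)=\frac1{N_m}.\qedhere
\]
\end{proof}

The second lemma concerns the partition of unity, which consists of the translates of one bump in the ambient space. Put
\[
 \varphi(z)=c\,(1-2|z|^2)_+,\qquad \eta_z(x)=\varphi(x-z)\qquad(z\in\R^{n+1},\ x\in\Sn),
\]
where $c>0$ is fixed by $\int\varphi^2\de z=1$. Each $\eta_z$ is nonnegative and Lipschitz, and $\int\eta_z(x)^2\de z=1$ for every $x$.

\begin{lemma}\label{lem2.3}
For all $x,y\in\Sn$ and $u\in H^1(\Sn)$,
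\begin{align}
 \int\eta_z(x)\eta_z(y)\de z&\le(x\cdot y)_+^3,\label{overlap}\\
 \int\norm{\nabla(\eta_zu)}_2^2\de z&=\norm{\nabla u}_2^2+n(n+5)\norm{u}_2^2.\label{ims}
\end{align}
\end{lemma}

\begin{proof}
Let $s=x\cdot y=1-\frac12|x-y|^2$ and $\zeta=z-\frac{x+y}2$. By the parallelogram law, the arithmetic mean of $1-2|x-z|^2$ and $1-2|y-z|^2$ is $s-2|\zeta|^2$. Since $a_+b_+\le(\frac{a+b}2)_+^2$ for real $a,b$, we have
\[
 \eta_z(x)\eta_z(y)\le c^2(s-2|\zeta|^2)_+^2 .
\]
The right-hand side vanishes if $s\le0$. If $0<s\le1$, it equals $s^2\varphi(\zeta/\sqrt s)^2$, whose integral is $s^{2+\frac{n+1}2}\le s^3$. This proves \eqref{overlap}.

For \eqref{ims}, integrate the identity
\[
 |\nabla(\eta_zu)|^2=\eta_z^2|\nabla u|^2+2u\,\eta_z\nabla\eta_z\cdot\nabla u+u^2|\nabla\eta_z|^2
\]
first in $z$ and then in $x$. The middle term drops out because $\varphi\nabla\varphi$ is odd. Since $\varphi$ is radial and the spherical gradient retains $n$ of the $n+1$ directions,
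\[
 \int|\nabla\eta_z(x)|^2\de z=\frac n{n+1}\int|\nabla\varphi|^2\de z
 =\frac n{n+1}\cdot\frac{8\int_0^1t^{n+2}\de t}{\int_0^1(1-t^2)^2t^n\de t}=n(n+5).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
We may assume that $\norm{u}_q=1$, so that $\de\sigma=|u|^q\de w$ is $m$-balanced. By \eqref{overlap} and Lemma \ref{lem2.2},
\[
 \int\norm{\eta_z}_{L^1(\sigma)}^2\de z=\iint\Big(\int\eta_z(x)\eta_z(y)\de z\Big)\de\sigma(x)\de\sigma(y)\le\frac1{N_m}.
\]
Note that $\frac12=\frac2{n+2}+\frac n{n+2}\cdot\frac1q$. H\"older's inequality, first on $\Sn$ and then in $z$, gives
\[
 1=\int\norm{\eta_z}_{L^2(\sigma)}^2\de z
 \le\int\norm{\eta_z}_{L^1(\sigma)}^{\frac4{n+2}}\norm{\eta_z}_{L^q(\sigma)}^{\frac{2n}{n+2}}\de z
 \le N_m^{-\frac2{n+2}}\Big(\int\norm{\eta_z}_{L^q(\sigma)}^2\de z\Big)^{\frac n{n+2}}.
\]
Now $\norm{\eta_z}_{L^q(\sigma)}=\norm{\eta_zu}_q$. Applying \eqref{sobw} to $\eta_zu$ and using \eqref{ims}, we conclude that
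\[
 \kappa N_m^{2/n}\le\kappa\int\norm{\eta_zu}_q^2\de z\le\norm{\nabla u}_2^2+\big(\kappa+n(n+5)\big)\norm{u}_2^2.\qedhere
\]
\end{proof}

\section{Improved Sobolev inequalities for general exponents and orders}\label{sec3}

Here $m\ge1$, $1<p<n$ and $\tau=\min\{p,2\}$, and constants depend only on $m,n,p$. In place of \eqref{sobw} we use the theorem of Aubin and Li \cite{AL} and Druet \cite{Dru}. With $S=\omega_n^{1/n}S_{n,p}$, it provides $B_0<\infty$ such that
\begin{equation}\label{sobp}
 \norm{v}_{p^*}^\tau\le S^\tau\norm{\nabla v}_p^\tau+B_0\norm{v}_p^\tau\qquad\text{for all }v\in W^{1,p}(\Sn).
\end{equation}

For every $m$ there is a polynomial $H_m$ of degree at most $m$ with
\begin{equation}\label{Hm}
 H_m\ge0\ \text{ on }[-1,1],\qquad H_m(1)=1,\qquad\int_{\Sn}H_m(x\cdot y)\de w(x)=\frac1{N_m}\quad(y\in\Sn).
\end{equation}
We recall the construction from \cite{DGS,Put}. Let $V\subset L^2(w)$ consist of the polynomials of degree at most $k$ if $m=2k$, and of the homogeneous polynomials of degree $k$ if $m=2k+1$. Its dimension is $N_m$ in the first case and $N_m/2$ in the second. The reproducing kernel of $V$ has the form $Q(x\cdot y)$, where $Q$ is a polynomial of degree $k$, and
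\[
 \int_{\Sn}Q(x\cdot y)^2\de w(x)=Q(1)=\dim V.
\]
In the first case, take $H_m=Q^2/Q(1)^2$. In the second case $Q^2$ is even, and we take $H_m(s)=\frac{1+s}2\,Q(s)^2/Q(1)^2$.

Let $\lambda=\max_{[-1,1]}|H_m'|>0$. We rescale the bump of Section \ref{sec2} by setting
\[
 \varphi(z)=c\,(1-2\lambda|z|^2)_+,\qquad\int\varphi^p\de z=1,\qquad\eta_z(x)=\varphi(x-z).
\]

\begin{lemma}\label{lem3.1}
For all $x,y\in\Sn$ and $u\in W^{1,p}(\Sn)$,
\begin{align}
 \int\big(\eta_z(x)\eta_z(y)\big)^{\frac p2}\de z&\le H_m(x\cdot y),\label{overlapp}\\
 \Big(\int\norm{\nabla(\eta_zu)}_p^p\de z\Big)^{\frac\tau p}&\le\norm{\nabla u}_p^\tau+C\norm{u}_p^\tau.\label{imsp}
\end{align}
\end{lemma}

\begin{proof}
Put $t=1-\lambda(1-x\cdot y)\le1$ and $\zeta=z-\frac{x+y}2$. By \eqref{Hm} and the mean value theorem, $t_+\le H_m(x\cdot y)$. As in Lemma \ref{lem2.3}, the integrand in \eqref{overlapp} is at most $c^p(t-2\lambda|\zeta|^2)_+^p$. This has integral $t_+^{p+\frac{n+1}2}\le t_+$, which proves \eqref{overlapp}.

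Next, use the elementary vector inequality
\[
 |a+b|^p\le|a|^p+p|a|^{p-2}a\cdot b+C_p\big(|a|^{p-\tau}|b|^\tau+|b|^p\big)
\]
with $a=\eta_z\nabla u$ and $b=u\nabla\eta_z$. The linear term has zero integral in $z$, because $\varphi^{p-1}\nabla\varphi$ is odd. Write $X=\norm{\nabla u}_p$ and $Y=\norm{u}_p$. Integrating and applying H\"older's inequality, we get
\[
 \int\norm{\nabla(\eta_zu)}_p^p\de z\le X^p+C_1\big(X^{p-\tau}Y^\tau+Y^p\big)\le\big(X^\tau+CY^\tau\big)^{\frac p\tau}.
\]
The last step holds for large $C$, since $(\alpha+\beta)^r\ge\alpha^r+\max\{\alpha^{r-1}\beta,\beta^r\}$ for $\alpha,\beta\ge0$ and $r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Normalize $\norm{u}_{p^*}=1$ and let $\de\sigma=|u|^{p^*}\de w$. This measure is $m$-balanced, so \eqref{overlapp} and \eqref{Hm} give
\[
 \int\Big(\int_{\Sn}\eta_z^{p/2}\de\sigma\Big)^2\de z\le\iint H_m(x\cdot y)\de\sigma(x)\de\sigma(y)=\frac1{N_m}.
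\]
Since $p=\frac{2p}{n+p}\cdot\frac p2+\frac{n-p}{n+p}\cdot p^*$, two applications of H\"older's inequality yield
\[
 1=\int\!\!\int_{\Sn}\eta_z^p\de\sigma\de z
 \le\int\Big(\int_{\Sn}\eta_z^{p/2}\de\sigma\Big)^{\frac{2p}{n+p}}\norm{\eta_zu}_{p^*}^{\frac{np}{n+p}}\de z
 \le N_m^{-\frac p{n+p}}\Big(\int\norm{\eta_zu}_{p^*}^p\de z\Big)^{\frac n{n+p}}.
\]
Apply \eqref{sobp} to $\eta_zu$ and take the $L^{p/\tau}(\mathrm dz)$ norm of both sides. By Minkowski's inequality and \eqref{imsp},
\[
 N_m^{\tau/n}\le\Big(\int\norm{\eta_zu}_{p^*}^p\de z\Big)^{\frac\tau p}\le S^\tau\norm{\nabla u}_p^\tau+(CS^\tau+B_0)\norm{u}_p^\tau .
\]
Passing from $w$ back to $\mu$ gives the stated inequality. The final assertion follows because a tight $m$-design gives $\Theta(m,\frac{n-p}n,n)\le N_m^{p/n}$.
\end{proof}

\section{Sharp improved Moser--Trudinger--Onofri inequalities by duality}\label{sec4}

In this section, $m\ge1$ and $n\ge2$, and $C$ stands for constants depending only on $m$ and $n$. Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, and let $v_k$ denote the component of $v\in L^2(w)$ in $\mathcal H_k$. We set
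\[
 \lambda_k=k(k+n-1),\qquad E(v)=\sum_{k\ge1}\lambda_k^{n/2}\norm{v_k}_2^2,\qquad N=\Theta(m,0,n),\qquad A=\frac n{2(n-1)!\,N}.
\]
Thus $N$ is the least number of points that can support an $m$-balanced measure; it is finite by Carath\'eodory's theorem. In this notation, Theorem \ref{thm1.3} reads as follows.

\begin{theorem}\label{thm4.1}
If $u\in H^{\frac n2}(\Sn)$ has mean zero and satisfies \eqref{or2}, then
\[
 \log\int_{\Sn}e^{nu}\de w\le AE(u)+C.
\]
\end{theorem}

By a \emph{density} we mean a nonnegative $g\in L^2(w)$ with $\int_{\Sn}g\de w=1$. Define
\[
 I(f,g)=\iint\log\frac1{|x-y|}\,f(x)g(y)\de w(x)\de w(y).
\]
We use two classical facts from \cite{Bec,CaL}, namely the logarithmic Hardy--Littlewood--Sobolev inequality and the expansion of the logarithmic kernel in spherical harmonics. They state that, for every density $g$,
\begin{align}
 n\big(I(g,g)-I(1,1)\big)&\le\int_{\Sn}g\log g\de w,\label{hls}\\
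 I(g,g)-I(1,1)&=\frac{(n-1)!}2\sum_{k\ge1}\frac{\Gamma(k)}{\Gamma(k+n)}\norm{g_k}_2^2.\label{logexp}
\end{align}

The first lemma compares the logarithmic energy with the dual of $E$.

\begin{lemma}\label{lem4.2}
If $u\in H^{\frac n2}(\Sn)$ has mean zero and $g$ is a density, then
\[
 n\int_{\Sn}ug\de w\le AE(u)+nN\,I(g,g)+C.
\]
\end{lemma}

\begin{proof}
Since $\frac{n^2}{4A}=nN\frac{(n-1)!}2$, Young's inequality in each $\mathcal H_k$ gives
\[
 n\int_{\Sn}ug\de w\le AE(u)+nN\,\frac{(n-1)!}2\sum_{k\ge1}\lambda_k^{-n/2}\norm{g_k}_2^2 .
\]
If $\{Y_j\}$ is an orthonormal basis of $\mathcal H_k$, then $\sum_jY_j^2\equiv\dim\mathcal H_k$. By Jensen's inequality,
\[
 \norm{g_k}_2^2=\sum_j\Big(\int_{\Sn}Y_jg\de w\Big)^2\le\dim\mathcal H_k\le Ck^{n-1}.
\]
Both $\lambda_k^{-n/2}$ and $\Gamma(k)/\Gamma(k+n)$ equal $k^{-n}+O(k^{-n-1})$. Replacing the former by the latter therefore changes the sum by at most $C\sum_kk^{-2}$, and \eqref{logexp} finishes the proof.
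\end{proof}

The second lemma is a soft form of \cite[Lemma 4.3]{ZZ}, which we prove by compactness.

\begin{lemma}\label{lem4.3}
There exists $\delta=\delta(m,n)>0$ with the following property. For every $m$-balanced measure $\sigma$, there are open sets $\Omega_1,\dots,\Omega_N\subset\Sn$, at mutual Euclidean distances greater than $\delta$, such that $\sigma(\Omega_i)>\delta$ for all $i$.
\end{lemma}

\begin{proof}
The set $\mathcal K$ of $m$-balanced measures is weak-$*$ compact. Let $\mathcal U_\delta$ consist of those $\sigma\in\mathcal K$ that admit such sets for a given $\delta$. It is open in $\mathcal K$, because $\sigma\mapsto\sigma(\Omega)$ is lower semicontinuous for open $\Omega$. The support of any $\sigma\in\mathcal K$ contains $N$ distinct points, and small balls around them show that $\sigma\in\mathcal U_\delta$ for some $\delta>0$. The sets $\mathcal U_\delta$ thus cover $\mathcal K$. They increase as $\delta$ decreases, so one of them equals $\mathcal K$.
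\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
By the exponential integrability of functions in $H^{\frac n2}(\Sn)$ \cite{Bec}, we have $e^{nu}\in L^2(w)$. Let $Z=\int_{\Sn}e^{nu}\de w$ and apply Lemma \ref{lem4.3} to $\de\sigma=Z^{-1}e^{nu}\de w$. Put
\[
 Z_i=\int_{\Omega_i}e^{nu}\de w>\delta Z,\qquad f_i=\frac{e^{nu}}{Z_i}\mathbf 1_{\Omega_i},\qquad g=\frac1N\sum_{i=1}^Nf_i .
\]
The functions $f_i$ and $g$ are densities. On $\Omega_i$ we have $\log Z_i=nu-\log f_i$. Integrating this against $f_i$ and using \eqref{hls}, we find
\[
 \log(\delta Z)\le\log Z_i=n\int_{\Sn}uf_i\de w-\int_{\Sn}f_i\log f_i\de w\le n\int_{\Sn}uf_i\de w-nI(f_i,f_i)+C.
\]
Average over $i$ and apply Lemma \ref{lem4.2} to $g$. The diagonal terms cancel:
\[
 \log Z\le AE(u)+nN\,I(g,g)-\frac nN\sum_iI(f_i,f_i)+C=AE(u)+\frac nN\sum_{i\ne j}I(f_i,f_j)+C.
\]
For $i\neq j$, the separation of $\Omega_i$ and $\Omega_j$ gives $I(f_i,f_j)\le\log\frac1\delta$, and the theorem follows.
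\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Aub1} Aubin, T.: Probl\`emes isop\'erim\'etriques et espaces de Sobolev. J. Differential Geom. 11, 573--598 (1976)

\bibitem{Aub2} Aubin, T.: Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire. J. Funct. Anal. 32, 148--174 (1979)

\bibitem{AL} Aubin, T., Li, Y. Y.: On the best Sobolev inequality. J. Math. Pures Appl. (9) 78, 353--387 (1999)

\bibitem{Bec} Beckner, W.: Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. Ann. of Math. (2) 138, 213--242 (1993)

\bibitem{CaL} Carlen, E., Loss, M.: Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. Geom. Funct. Anal. 2, 90--104 (1992)

\bibitem{CH} Chang, S.-Y. A., Hang, F.: Improved Moser--Trudinger--Onofri inequality under constraints. Comm. Pure Appl. Math. 75, 197--220 (2022)

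\bibitem{CL} Chen, W., Li, C.: Prescribing Gaussian curvatures on surfaces with conical singularities. J. Geom. Anal. 1, 359--372 (1991)

\bibitem{CFKS} Cycon, H. L., Froese, R. G., Kirsch, W., Simon, B.: Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry. Springer, Berlin (1987)

\bibitem{DGS} Delsarte, P., Goethals, J. M., Seidel, J. J.: Spherical codes and designs. Geometriae Dedicata 6, 363--388 (1977)

\bibitem{Dru} Druet, O.: The best constants problem in Sobolev inequalities. Math. Ann. 314, 327--346 (1999)

\bibitem{FJWX} Frank, R. L., Jin, T., Wang, H.-Y., Xiong, J.: Sharp Sobolev inequalities under first moment constraints. arXiv preprint (2026), arXiv:2610.20001

\bibitem{GM} Gui, C., Moradifam, A.: The sphere covering inequality and its applications. Invent. Math. 214, 1169--1204 (2018)

\bibitem{Hang} Hang, F.: A remark on the concentration compactness principle in critical dimension. Comm. Pure Appl. Math. 75, 2245--2278 (2022)

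\bibitem{HW} Hang, F., Wang, X.: Improved Sobolev inequality under constraints. Int. Math. Res. Not., no. 14, 10822--10857 (2022)

\bibitem{Li} Li, Y.: Sharp Sobolev trace inequalities on the unit ball under moment constraints. arXiv preprint (2026), arXiv:2612.16167

\bibitem{Put} Putterman, E.: Cubature formulas and Sobolev inequalities. arXiv preprint (2020), arXiv:2012.08109

\bibitem{SW} Shafrir, I., Wolansky, G.: Moser--Trudinger and logarithmic HLS inequalities for systems. J. Eur. Math. Soc. 7, 413--448 (2005)

\bibitem{WYY} Wei, J., Yan, Z., Ye, Z.: Sharp Aubin inequalities on $\mathbb S^n$. arXiv preprint (2026), arXiv:2610.23069, version dated 24 November 2026

\bibitem{ZZ} Zhou, Y., Zou, W.: Improved Sobolev and Moser--Trudinger--Onofri inequalities under constraints: sharpness and quantitative remainders. arXiv preprint (2026), arXiv:2610.26691

\end{thebibliography}
\end{document}
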